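\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\e}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\Delta t}
\allowdisplaybreaks

\title{On the strong convergence of a positivity preserving scheme\\
for the alpha-CIR process: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the strong convergence theorem of Li and Taguchi for
their implicit scheme for the alpha-CIR process. The argument works one time
step at a time with the function $\sqrt{y^2+\dt}$. It needs no Yamada--Watanabe
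functions, no remainder process and no moment of the scheme beyond the first.
Under the original assumptions it gives the $L^1$ rate $n^{-1/2}$ for every
$\alpha\in(1,2)$, with or without truncation of the jump coefficient.
\end{abstract}

\section*{Introduction}

This article is concerned with the strong error of a positivity preserving
scheme for the equation
\begin{equation}\label{sde}
dX^H_t=(a-kX^H_t)\,dt+\sigma_1\sqrt{X^H_t}\,dW_t+\sigma_2h(X^H_{t-})\,dZ_t,
\qquad X^H_0=x_0>0.
\end{equation}
Here $h(x)=\min\{x^{1/\alpha},H\}$ with $H\in(1,\infty]$, $W$ is a Brownian
motion, and $Z$ is an independent centred $\alpha$-stable process with no
negative jumps, $\alpha\in(1,2)$. The equation has a unique non-negative strong
solution, see Fu and Li \cite{FL} and Li and Mytnik \cite{LM}. The process
$X:=X^\infty$ is the \emph{alpha-CIR process}, used by Jiao et al.\ \cite{JMS}
as an interest rate model. For finite $H$ one speaks of the \emph{truncated
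alpha-CIR process}.

Li and Taguchi \cite{LT} adapted the implicit scheme of Brigo and Alfonsi
\cite{BA} and Alfonsi \cite{Alf} to \eqref{sde}. Their main result
\cite[Theorem 2.7]{LT} states that if $a>\sigma_1^2/2$, $\sigma_2>0$ and
$H<\infty$, then the scheme $X^{H,n}$ with $n$ steps satisfies
\begin{equation}\label{old}
\sup_{t\le T}\e[|X^H_t-X^{H,n}_t|]\le
\begin{cases}
C\{(\log n)^{-1}+H(\log n)^{\alpha-1}n^{-\frac1{4\alpha^2}}\},&\sigma_1>0,\\[2pt]
CHn^{-(\frac2\alpha-1)\frac1{4\alpha}},&\sigma_1=0.
\end{cases}
\end{equation}
Their proof collects the deviations from the Euler--Maruyama scheme in a
remainder process, which is decomposed and estimated in a chain of lemmas. It
then applies the two-parameter Yamada--Watanabe functions, splits the jump term
in two, and bounds the pieces with two lemmas from \cite{LT2}.

The later works known to us keep the Yamada--Watanabe technique and add to it.
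Frikha and Li \cite{FrL} allow unbounded coefficients in the Euler--Maruyama
scheme. Li and Liu \cite{LL}, see also Liu \cite{Liu}, study a closely related
scheme for the alpha-CEV process. They remove the truncation and obtain a
polynomial rate, of order below $\alpha/4$, by means of higher moments of the
scheme, martingale representation and inverse moments. They also point out that
inverse moments lead to a polynomial rate in the alpha-CIR case.

We prove in Theorem \ref{main} that the left hand side of \eqref{old} is at most
$Cn^{-1/2}$, uniformly in $H\in(1,\infty]$. This contains both lines of
\eqref{old}. The order $1/2$ was suggested for small $\alpha$ by the experiments
in \cite{LT}, and we know of no earlier proof of it.

Two observations make the proof short. First, for $\phi(y)=\sqrt{y^2+\eps^2}$
the jump term in It\^o's formula reduces, by scaling, to the Brownian term. Both
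are then bounded by asking whether the error or the current Euler increment is
the larger (Lemma \ref{key}). Second, the deviation from an Euler step can be
absorbed in the step where it occurs, by the convexity inequality
\eqref{reflect}. Hence no remainder process has to be built. There is no
parameter to optimise, and the cases $\sigma_1>0$ and $\sigma_1=0$ are treated
together.

Several ingredients are borrowed, although we prove them in full. The symmetry
argument in Lemma \ref{step} and the Laplace transform argument for Lemma
\ref{Dneg} are those of \cite{LT}. The role of the monotonicity of $h$ comes from
\cite{FL,LM}. The use of inverse moments to treat a power coefficient as if it
were Lipschitz appears in Berkaoui et al.\ \cite{BBD}, in \cite{LL}, and in
Mickel and Neuenkirch \cite{MN1,MN2}. The last two papers obtain, by local time
estimates, every $L^1$ order below $1/2$ for Euler schemes for the diffusion CIR
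process when $a>\sigma_1^2/2$. The function $\phi$ is a classical smoothing of
$|y|$, and \eqref{reflect} is a variant of the standard inequalities for convex
functions with Lipschitz derivative \cite[Theorem 2.1.5]{Nes}.

\section*{Notations and Assumptions}

The processes $W$ and $Z$ are L\'evy processes with respect to a filtration
$(\F_t)$ satisfying the usual conditions. The L\'evy measure $\nu$ of $Z$ is a
fixed multiple of $z^{-1-\alpha}\1_{\{z>0\}}dz$. We put $\dt=T/n$ and
$t_i=i\dt$, and assume, as in \cite{LT}, that
\[
\sigma_1,\sigma_2\ge0,\qquad k\in\real,\qquad a_0:=a-\sigma_1^2/2>0,\qquad
\kappa:=1+k\dt>0.
\]
We write $\e_i=\e[\,\cdot\,|\F_{t_i}]$, $\Delta W_i=W_{t_{i+1}}-W_{t_i}$,
$\Delta Z_i=Z_{t_{i+1}}-Z_{t_i}$ and $x^-=\max\{-x,0\}$. Constants $C$ depend
only on $x_0,a,k,\sigma_1,\sigma_2,\nu$ and $T$, and never on $n$, $H$ or
$\eps$. Since $\kappa\to1$ as $n\to\infty$, we have $\kappa+\kappa^{-1}\le C$.

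We use the following textbook properties of $Z$, see \cite[Section 1.2]{ST}. For
some $c>0$ and all $t,z,\lambda>0$,
\begin{equation}\label{stable}
\e[Z_t]=0,\quad \e[|Z_t|]\le Ct^{1/\alpha},\quad
\mathbb{P}[|Z_t|>z]\le Ctz^{-\alpha},\quad
\e[e^{-\lambda Z_t}]=e^{ct\lambda^\alpha}.
\end{equation}
As $Z$ has no second moment, we measure increments with
\[
q_\ell(w):=\min\{|w|,w^2/\ell\}\quad(\ell>0),\qquad q_0(w):=|w|.
\]
This function increases with $|w|$, and $q_\ell(mw)\le m^2q_\ell(w)$ for
$m\ge1$. For $u\ge0$, $\ell>0$ and $w,b\in\real$,
\begin{gather}
\big(\sqrt{|u+w|}-\sqrt u\,\big)^2\le q_u(w),\label{q1}\\
\int_0^\infty q_\ell(bz)\,\nu(dz)\le C|b|^\alpha\ell^{1-\alpha},\qquad
\e[q_\ell(bZ_t)]\le Ct|b|^\alpha\ell^{1-\alpha}.\label{q2}
\end{gather}
Indeed, $(\sqrt x-\sqrt u)^2$ is at most $|x-u|$ and at most $(x-u)^2/u$, which
gives \eqref{q1}. The first bound in \eqref{q2} follows from the substitution
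$z\mapsto\ell z/|b|$. It implies the second, because
$\mathbb{P}[|Z_t|>z]\le Ct\,\nu((z,\infty))$.

Finally, let $dY=b_0\,dt+\sigma_1b_1\,dW+\sigma_2b_2\,dZ$ on $[t',t]$, with
$Y_{t'}$ integrable and with predictable coefficients such that
$\e\int_{t'}^t(|b_0|+b_1^2+|b_2|^\alpha)\,ds<\infty$. If $f\in C^2$ has bounded
first and second derivatives, It\^o's formula gives
\begin{equation}\label{ito}
\e[f(Y_t)-f(Y_{t'})]=\e\int_{t'}^t\{f'(Y_s)b_0+\Gamma f(Y_s;b_1,b_2)\}\,ds,
\end{equation}
where
\[
\Gamma f(y;b_1,b_2):=\frac{\sigma_1^2b_1^2}2f''(y)
+\int_0^\infty\{f(y+\sigma_2b_2z)-f(y)-\sigma_2b_2zf'(y)\}\,\nu(dz).
\]
No localisation is needed. The Brownian integral is an $L^2$ martingale, and by
\eqref{q2} the compensated jumps with $|b_2|z\le1$ and with $|b_2|z>1$ form an
$L^2$ and an $L^1$ martingale, respectively.

\section{The implicit scheme for the alpha-CIR process}

We abbreviate $U_i:=X^{H,n}_{t_i}$. The scheme of \cite{LT} is given by
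$U_0=x_0$ and
\begin{equation}\label{scheme}
\sqrt{U_{i+1}}
=\frac{\sigma_1\Delta W_i+\sqrt{\sigma_1^2\Delta W_i^2+4\kappa|D_i|}}{2\kappa},
\qquad D_i:=U_i+a_0\dt+\sigma_2h(U_i)\Delta Z_i.
\end{equation}
Thus $\sqrt{U_{i+1}}$ is the larger root of the quadratic equation
\begin{equation}\label{quad}
\kappa U_{i+1}=\sigma_1\Delta W_i\sqrt{U_{i+1}}+|D_i|.
\end{equation}
Since $U_{i+1}\le C(\Delta W_i^2+|D_i|)$, every $U_i$ is integrable.

Between grid points, \cite{LT} extends the martingale part of the scheme by
conditional expectation and the predictable part linearly. In other words,
\begin{equation}\label{ext}
X^{H,n}_t=\e[U_{i+1}|\F_t]-\frac{t_{i+1}-t}{\dt}\,\e_i[U_{i+1}-U_i],
\qquad t\in[t_i,t_{i+1}].
\end{equation}

\section{Strong convergence}

For $t\in[t_i,t_{i+1}]$, the Euler increment started from $U_i$ is
\[
r^i_t:=(a-kU_i)(t-t_i)+\sigma_1\sqrt{U_i}\,(W_t-W_{t_i})
+\sigma_2h(U_i)(Z_t-Z_{t_i}).
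\]
Inserting $|D_i|=D_i+2D_i^-$ in \eqref{quad} and rearranging, we get
\begin{equation}\label{dec}
U_{i+1}=U_i+r^i_{t_{i+1}}+\xi_i+e_i,
\end{equation}
where
\[
\kappa\xi_i:=\sigma_1\Delta W_i\big(\sqrt{U_{i+1}}-\sqrt{U_i}\big)
-\frac{\sigma_1^2\dt}{2\kappa},\qquad
\kappa e_i:=2D_i^--k\dt\Big(r^i_{t_{i+1}}+\frac{\sigma_1^2\dt}{2\kappa}\Big).
\]

\subsection{Auxiliary estimates}

The condition $a_0>0$ enters only through the first two lemmas. Their proofs, of
a few lines each, are in the Appendix.

\begin{Lem}\label{mom}
We have $\sup_{t\le T}\e[X^H_t]\le C$ and $\int_0^T\e[1/X^H_t]\,dt\le C$.
\end{Lem}

\begin{Lem}\label{Dneg}
For $0\le i<n$ we have $\e_i[D_i^-]\le C\dt^2$.
\end{Lem}

The next lemma contains all that we need to know about the scheme.

\begin{Lem}\label{step}
For $0\le i<n$ and $t\in[t_i,t_{i+1}]$ we have $\e_i[\xi_i]=0$, $\e[U_i]\le C$
and
\[
\e[|r^i_t|]\le C\dt^{1/2},\qquad \e[q_{U_i}(r^i_t)]\le C\dt,\qquad
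\e[|e_i|]\le C\dt^{3/2},\qquad \e[\xi_i^2]\le C\dt^2.
\]
\end{Lem}

\begin{proof}
The increment $\Delta W_i$ is symmetric and independent of
$(\F_{t_i},\Delta Z_i)$, and the square root on the right of \eqref{scheme} is
even in $\Delta W_i$. Hence
$\e_i[\Delta W_i\sqrt{U_{i+1}}]=\sigma_1\dt/(2\kappa)$, so that
$\e_i[\xi_i]=0$.

By \eqref{stable}, $\e_i[|r^i_t|]\le C(1+U_i)\dt^{1/2}$. Together with Lemma
\ref{Dneg} this gives $\e_i[|e_i|]\le C(1+U_i)\dt^{3/2}$. Taking expectations in
\eqref{dec}, we find $1+\e[U_{i+1}]\le(1+C\dt)(1+\e[U_i])$. Therefore
$\e[U_i]\le C$, and the bounds on $\e[|r^i_t|]$ and $\e[|e_i|]$ follow.

For $u\ge0$ and $s\le\dt$ we have $\e[q_u(\sqrt u\,W_s)]\le\dt$ and, by
\eqref{q2}, $\e[q_u(h(u)Z_s)]\le Cu^{2-\alpha}\dt$. Using $q_u(w)\le|w|$ for the
drift terms, we obtain
\[
\e_i[q_{U_i}(r^i_t)]+\e_i[q_{U_i}(D_i/\kappa-U_i)]\le C(1+U_i)\dt,
\]
since $D_i/\kappa-U_i=\{(a_0-kU_i)\dt+\sigma_2h(U_i)\Delta Z_i\}/\kappa$.
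Finally, \eqref{scheme} shows that
$|\sqrt{U_{i+1}}-\sqrt{|D_i|/\kappa}|\le\sigma_1|\Delta W_i|/\kappa$. By
\eqref{q1} and independence,
\[
\e[\xi_i^2]\le
C\,\e\big[\dt^2+\Delta W_i^4+\Delta W_i^2\,q_{U_i}(D_i/\kappa-U_i)\big]
\le C\dt^2.\qedhere
\]
\end{proof}

For $\eps>0$ let $\phi(y):=\sqrt{y^2+\eps^2}$. Then $\phi(y)\ge|y|$,
$|\phi'|\le1$ and
\begin{equation}\label{phi}
0\le\phi''(y)=\frac{\eps^2}{\phi(y)^3}\le\frac{\eps}{\max\{\eps,|y|\}^2}.
\end{equation}

\begin{Lem}\label{key}
\textup{(i)} Let $y,b_1,b_2\in\real$. Suppose that $\ell=\eps$, or that
$\ell=|y|>0$ and $yb_2\ge0$. Then
\[
\Gamma\phi(y;b_1,b_2)\le C\eps\big(|b_1/\ell|^2+|b_2/\ell|^\alpha\big).
\]
\textup{(ii)} Let $x>0$, $u\ge0$ and $y,r\in\real$ satisfy $x-u=y+r$. Then
\[
\Gamma\phi\big(y;\sqrt x-\sqrt u,\,h(x)-h(u)\big)
\le C\eps\Big(x+u+\frac1x\Big)+\frac C\eps\,q_u(r).
\]
\end{Lem}

\begin{proof}
(i) Let $w=\sigma_2b_2z$ with $z>0$. In the second case the segment from $y$ to
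$y+w$ leads away from the origin. So in both cases \eqref{phi} gives
$\phi''\le\eps/\ell^2$ on this segment. Moreover
$|\phi'(y+w)-\phi'(y)|\le2\eps/\ell$. In the first case this holds because
$|\phi'|\le1$, and in the second because
$\int_\ell^\infty\eps v^{-2}dv=\eps/\ell$. Hence
\[
\phi(y+w)-\phi(y)-w\phi'(y)\le(2\eps/\ell)\,q_\ell(w),
\]
and it remains to integrate with \eqref{q2}.

(ii) Put $b_1=\sqrt x-\sqrt u$ and $b_2=h(x)-h(u)$. The mean value theorem for
$v\mapsto v^{2/\alpha}$ gives
$|b_2|\le|x^{1/\alpha}-u^{1/\alpha}|\le2|b_1|(x+u)^{1/\alpha-1/2}$. By Young's
inequality, $|b_2/\ell|^\alpha\le4(b_1^2/\ell^2+x+u)$. The bound in (i) is
therefore at most $C\eps(x+u+b_1^2/\ell^2)$.

If $|y|\le|r|$, take $\ell=\eps$. Since $|x-u|\le2|r|$, \eqref{q1} gives
$b_1^2/\ell^2\le4q_u(r)/\eps^2$.

If $|y|>|r|$, then $x-u$ has the sign of $y$, and so $yb_2\ge0$ because $h$ is
non-decreasing. Take $\ell=|y|$. Since $|x-u|\le2|y|$, we get
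$b_1^2/\ell^2\le(x-u)^2/(xy^2)\le4/x$.
\end{proof}

\subsection{Strong rate of convergence of the scheme}

\begin{Thm}\label{main}
There is a constant $C$ such that, for all $H\in(1,\infty]$ and all $n$ with
$\kappa>0$,
\[
\sup_{t\le T}\e[|X^H_t-X^{H,n}_t|]\le Cn^{-1/2}.
\]
In particular, \eqref{old} holds.
\end{Thm}

\begin{proof}
Take $\eps=\dt^{1/2}$. For $t\in[t_i,t_{i+1}]$ let $Y^i_t:=X^H_t-U_i-r^i_t$, so
that
\[
dY^i_t=-k(X^H_t-U_i)\,dt+\sigma_1\Big(\sqrt{X^H_t}-\sqrt{U_i}\Big)dW_t
+\sigma_2\big(h(X^H_{t-})-h(U_i)\big)dZ_t.
\]
Define $g$ on $[0,T)$ by
\[
g(s):=\e[|Y^i_s|]+\eps\big(1+\e[1/X^H_s]\big),\qquad s\in[t_i,t_{i+1}).
\]
Since $X^H_s-U_i=Y^i_s+r^i_s$, Lemma \ref{step} gives
$\e[|X^H_s-U_i|]\le Cg(s)$. By Lemma \ref{mom}, $X^H_s>0$ almost surely for
almost every $s$. We may thus apply \eqref{ito} and Lemma \ref{key}(ii) with
$(x,u,y,r)=(X^H_s,U_i,Y^i_s,r^i_s)$. In view of Lemmas \ref{mom} and \ref{step},
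this yields
\begin{equation}\label{within}
\e[\phi(Y^i_t)-\phi(Y^i_{t_i})]\le C\int_{t_i}^tg(s)\,ds,
\qquad t\in[t_i,t_{i+1}].
\end{equation}

To pass to the next interval, write $y=Y^i_{t_i}$ and $y'=Y^i_{t_{i+1}}$. By
\eqref{dec}, $Y^{i+1}_{t_{i+1}}=y'-\xi_i-e_i$. As $0\le\phi''\le1/\eps$,
\[
\phi(y'-\xi_i)+\phi(y'+\xi_i)\le2\phi(y')+\xi_i^2/\eps,\qquad
\phi(y'+\xi_i)\ge\phi(y)+\phi'(y)(y'-y+\xi_i).
\]
Subtracting the second inequality from the first, we obtain
\begin{equation}\label{reflect}
\phi(y'-\xi_i)-\phi(y)
\le2\{\phi(y')-\phi(y)\}-\phi'(y)(y'-y+\xi_i)+\xi_i^2/\eps.
\end{equation}
We take expectations. The first term on the right is bounded by \eqref{within}.
In the second, $\phi'(y)$ is $\F_{t_i}$-measurable and bounded by one, while
\[
\e_i[y'-y+\xi_i]=-k\,\e_i\int_{t_i}^{t_{i+1}}(X^H_s-U_i)\,ds.
\]
Lastly, $\phi$ is $1$-Lipschitz, and
$\e[\xi_i^2]/\eps+\e[|e_i|]\le C\eps\dt$ by Lemma \ref{step}. Since $g\ge\eps$,
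it follows that
\[
\e[\phi(Y^{i+1}_{t_{i+1}})-\phi(Y^i_{t_i})]\le C\int_{t_i}^{t_{i+1}}g(s)\,ds.
\]

We sum these inequalities, starting from $\phi(Y^0_0)=\eps$, and use
\eqref{within} on the last interval:
\[
\e[|Y^i_t|]\le\e[\phi(Y^i_t)]\le\eps+C\int_0^tg(s)\,ds,
\qquad t\in[t_i,t_{i+1}].
\]
Lemma \ref{mom} and Gronwall's inequality now give $\e[|Y^i_t|]\le C\eps$ for
all $i$ and $t$. Finally, by \eqref{ext} and \eqref{dec},
\[
X^H_t-X^{H,n}_t=Y^i_t-\e[\xi_i+e_i|\F_t]+\frac{t_{i+1}-t}{\dt}\,\e_i[e_i],
\]
and by Lemma \ref{step} the last two terms have $L^1$ norm at most $C\dt$.

The bounds \eqref{old} follow because $n^{-1/2}\le(\log n)^{-1}$, $H>1$ and
$(\frac2\alpha-1)\frac1{4\alpha}<\frac12$.
\end{proof}

\subsection{Removing the truncation}

Theorem \ref{main} allows $H=\infty$, so the alpha-CIR process can be
approximated without any truncation. For completeness we also recover the
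estimates of \cite{LT} on the effect of a finite $H$.

\begin{Thm}\label{trunc}
For all $H\in(1,\infty)$ we have
$\sup_{t\le T}\e[|X_t-X^H_t|]\le CH^{-\alpha(\alpha-1)}$.
\end{Thm}

\begin{proof}
Let $K=H^\alpha$ and $\tau=\inf\{t:X_t>K\}$. On $[0,\tau]$ both $X$ and $X^H$
solve the truncated equation, so they agree there. (To see this, apply
\eqref{ito} and Lemma \ref{key}(ii) with $r=0$ to their difference stopped at
$\tau$, let $\eps\downarrow0$ and use Gronwall's inequality.) Optional stopping
of the supermartingale \eqref{super} of the Appendix, together with
$X_\tau\ge K>1$, gives
\[
\e[|X_t-X^H_t|]\le\e[(X_t+X^H_t)\1_{\{\tau\le t\}}]
\le C\,\e[X_\tau\1_{\{\tau\le T\}}].
\]
Now take $\eps=K$ and $F(x):=\phi(x)-K=x^2/(\phi(x)+K)$. For $x\ge0$ we have
$0\le F'(x)\le x/K$ and $xF'(x)\le2F(x)$. By Lemma \ref{key}(i) with $\ell=K$,
\[
(a-kx)F'(x)+\Gamma F(x;\sqrt x,x^{1/\alpha})\le2|k|F(x)+CK^{1-\alpha}x.
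\]
Since $F(x_0)\le x_0^2/K$, formula \eqref{ito}, Lemma \ref{mom} and Gronwall's
inequality give $\e[F(X_{T\wedge\tau})]\le CK^{1-\alpha}$. We conclude by noting
that $x\le3F(x)$ for $x\ge K$.
\end{proof}

The triangle inequality now gives the following.

\begin{Cor}\label{cor}
For all $H\in(1,\infty]$ and all $n$ with $\kappa>0$,
\[
\sup_{t\le T}\e[|X_t-X^{H,n}_t|]\le C\big(n^{-1/2}+H^{-\alpha(\alpha-1)}\big).
\]
\end{Cor}

\begin{Rem}
Theorem 2.8 of \cite{LT} requires $\alpha>\sqrt2$. It gives the rate
$(\log H)^{-1}$ if $\sigma_1>0$, and the rate $H^{-p(1-\alpha/2)}$ for
$0<p<\alpha^2-2$ if $\sigma_1=0$. Theorem \ref{trunc} contains both, because
$\alpha^2-2<\alpha(\alpha-1)$. Corollary 2.9 of \cite{LT} is obtained by adding
these rates to \eqref{old}, so it is contained in Corollary \ref{cor}.
\end{Rem}

\section*{Conclusion}

The convergence of the Li--Taguchi scheme follows from a one-step expansion, a
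pointwise bound on the It\^o correction of $\sqrt{y^2+\dt}$, and convexity. The
strong order is at least $1/2$ for every $\alpha\in(1,2)$. Our constant is not
uniform as $\alpha\uparrow2$, so this does not rule out the smaller slopes that
\cite{LT} reports on finite grids for $\alpha$ near $2$.

\section{Appendix}

\subsection{Moment estimates of $X^H$}

\begin{proof}[Proof of Lemma \ref{mom}]
For every $H\in(1,\infty]$, the process
\begin{equation}\label{super}
e^{kt}X^H_t-a\int_0^te^{ks}\,ds,\qquad t\le T,
\end{equation}
is a local martingale bounded from below, hence a supermartingale. This gives
the first bound.

For the second, let $f(x)=\log(x+\delta)$ on $[0,\infty)$, where
$\delta\in(0,1]$. We have $\log(1+v)-v\ge-q_1(v)$ for $v\ge0$, and
$h(x)^\alpha\le x$. So by \eqref{q2},
\[
(a-kx)f'(x)+\Gamma f(x;\sqrt x,h(x))
\ge\frac{a_0}{x+\delta}-|k|-\frac{C}{(x+\delta)^{\alpha-1}}
\ge\frac{a_0}{2(x+\delta)}-C,
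\]
where the last step uses $\alpha-1<1$, and $C$ does not depend on $\delta$. By
\eqref{ito},
\[
\frac{a_0}2\,\e\int_0^T\frac{dt}{X^H_t+\delta}
\le\e[\log(X^H_T+1)]-\log x_0+CT\le C.
\]
Let $\delta\downarrow0$ and use monotone convergence.
\end{proof}

\subsection{Estimate of the negative part of $D$}

\begin{proof}[Proof of Lemma \ref{Dneg}]
For $\lambda>0$ we have $x^-\le\lambda^{-1}e^{-\lambda x}$. Hence, by
\eqref{stable} and $h(U_i)^\alpha\le U_i$,
\[
\e_i[D_i^-]\le\lambda^{-1}\exp\big(-\lambda a_0\dt
-\lambda U_i(1-c\sigma_2^\alpha\lambda^{\alpha-1}\dt)\big).
\]
Fix $\theta>0$ with $c\sigma_2^\alpha\theta^{\alpha-1}\le1$ and take
$\lambda=\theta\dt^{-1/(\alpha-1)}$. The term containing $U_i$ is then
non-positive. Since $\alpha<2$,
\[
\e_i[D_i^-]\le C\exp\big(-a_0\theta\,\dt^{-\frac{2-\alpha}{\alpha-1}}\big)
\le C\dt^2.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alf} Alfonsi, A.: On the discretization schemes for the CIR (and Bessel
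squared) processes. Monte Carlo Methods Appl. 11, 355--384 (2005)

\bibitem{BBD} Berkaoui, A., Bossy, M., Diop, A.: Euler scheme for SDEs with
non-Lipschitz diffusion coefficient: strong convergence. ESAIM Probab. Stat. 12,
1--11 (2008)

\bibitem{BA} Brigo, D., Alfonsi, A.: Credit default swap calibration and
derivatives pricing with the SSRD stochastic intensity model. Finance Stoch. 9,
29--42 (2005)

\bibitem{FrL} Frikha, N., Li, L.: Well-posedness and approximation of some
one-dimensional L\'evy-driven non-linear SDEs. arXiv:2001.07505

\bibitem{FL} Fu, Z., Li, Z.: Stochastic equations of non-negative processes with
jumps. Stochastic Process. Appl. 120, 306--330 (2010)

\bibitem{JMS} Jiao, Y., Ma, C., Scotti, S.: Alpha-CIR model with branching
processes in sovereign interest rate modeling. Finance Stoch. 21, 789--813
(2017)

\bibitem{LL} Li, L., Liu, G.: A positivity preserving numerical scheme for the
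alpha-CEV process. arXiv:2103.13002

\bibitem{LT} Li, L., Taguchi, D.: On a positivity preserving numerical scheme
for jump-extended CIR process: the alpha-stable case. BIT Numer. Math. 59,
747--774 (2019). Statement numbers refer to arXiv:1804.08070

\bibitem{LT2} Li, L., Taguchi, D.: On the Euler--Maruyama scheme for spectrally
one-sided L\'evy driven SDEs with H\"older continuous coefficients.
arXiv:1712.09220

\bibitem{LM} Li, Z., Mytnik, L.: Strong solutions for stochastic differential
equations with jumps. Ann. Inst. H. Poincar\'e Probab. Statist. 47, 1055--1067
(2011)

\bibitem{Liu} Liu, G.: Essays on strong and weak approximations of stochastic
differential equations. PhD abstract, Bull. Aust. Math. Soc. (2023)

\bibitem{MN1} Mickel, A., Neuenkirch, A.: Sharp $L^1$-approximation of the
log-Heston SDE by Euler-type methods. arXiv:2206.03229

\bibitem{MN2} Mickel, A., Neuenkirch, A.: On the convergence order of the Euler
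scheme for scalar SDEs with H\"older-type diffusion coefficients.
arXiv:2307.11448

\bibitem{Nes} Nesterov, Y.: Introductory Lectures on Convex Optimization. Kluwer
(2004)

\bibitem{ST} Samorodnitsky, G., Taqqu, M.S.: Stable Non-Gaussian Random
Processes. Chapman \& Hall (1994)

\end{thebibliography}
\end{document}
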